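\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\title[Negative Ricci curvature on semisimple Lie groups]{Homogeneous fibrations and negative Ricci curvature on semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{abstract}
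We construct left-invariant metrics of negative Ricci curvature on semisimple Lie groups by fibering them over suitable homogeneous spaces. It turns out that a split semisimple group carries such a metric if and only if it is not locally isomorphic to $SL(2,\R)$, and that every quasi-split simple group of real rank at least two carries one. In particular, we settle the open cases of $Sp(2,\R)$ and of the noncompact groups of type $G_2$. For metrics making a Cartan decomposition $\fr k\oplus\fr p$ orthogonal, we find the obstruction $\dim\fr k<3\dim\fr p$ and show that it is asymptotically sharp among all simple groups.
\end{abstract}

\maketitle

\section{Introduction}

A basic question on Lie groups, going back to Milnor \cite{Milnor}, is how the algebraic structure restricts the sign of the curvature of left-invariant metrics. Negative Ricci curvature is among the least understood cases. We refer to \cite{NN} for solvable groups, to \cite{Will,ELW} for groups with a compact Levi factor, and to the survey \cite{LW}.

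Dotti, Leite and Miatello \cite{DLM} proved that a unimodular Lie group having a left-invariant metric with $\Ric<0$ is semisimple and noncompact. This raises the following problem:
\begin{center}
\emph{Which semisimple Lie groups admit a left-invariant metric with $\Ric<0$?}
\end{center}
Two obstructions are known: the group cannot be locally isomorphic to $SL(2,\R)$ \cite{Milnor}, and it cannot have compact factors \cite{JP}. Moreover, such a metric is never Einstein \cite{BL}.

Examples were first found by Leite and Dotti \cite{LD} on $SL(n,\R)$, $n\geqslant3$. Large families of further simple groups, notably complex ones, were treated in \cite{DLM}, but several groups of low rank were left out. The survey \cite{LW} singles out $SL(2,\C)$, $Sp(2,\R)$ and the noncompact $G_2$ as open cases, and we know of no later progress on them.

\smallskip
Our use of fibrations is suggested by contact metric geometry. Loiudice and Lotta \cite{LL} classified the contact metric $(\kappa,\mu)$-spaces with Boeckx invariant $I\neq\pm1$ through their fibration by Reeb orbits. For $|I|<1$ this fibration is
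$$SO(n+1,1)/SO(n)\longrightarrow SO(n+1,1)/(SO(n)\times SO(1,1)).$$
All the structures arise by keeping the fibration fixed and giving different weights to the compact and the noncompact horizontal directions, which are the eigenspaces of the operator $h=\frac12\mathcal L_\xi\varphi$. On the contact distribution, the Ricci operator is \cite{BKP}
$$\big(2(n-1)-n\mu\big)\id+\big(2(n-1)+\mu\big)h,\qquad \mu=2-2I\sqrt{1-\kappa}.$$
When the fibers are short, that is, when $\kappa\ll0$, a small variation of $I$ can give any value to the coefficient of $h$. In this way Ricci curvature is moved between the compact and the noncompact directions.

We obtain a similar effect for the fibration $G\to G/L$, where $L$ is any subgroup stable under a Cartan involution. We shrink the fibers, as in the canonical variation \cite[Section~9.G]{Besse}, and at the same rate we deform the horizontal metric by a symmetric operator. In the limit, the horizontal Ricci tensor can be replaced by its averages over the submodules of the isotropy representation (Theorem~\ref{criterion}). The procedure can be iterated along a chain of subgroups.

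Next we choose for $L$ a principal three-dimensional subgroup, which solves the problem for all split groups and for all but finitely many quasi-split ones (Theorem~\ref{quasisplit}). In the final section we determine how far metrics of this kind can reach (Theorem~\ref{threshold}). Writing $\fr g=\fr k\oplus\fr p$ for a Cartan decomposition, our results are the following.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|}
\hline
Lie algebra $\fr g$ & Metrics with $\Ric<0$\\ \hline
split semisimple & exist if and only if $\fr g\not\cong\fr{sl}(2,\R)$\\ \hline
quasi-split simple, real rank $\geqslant2$ & exist\\ \hline
quasi-split semisimple, $\dim\fr g>20$ & exist\\ \hline
simple, $\dim\fr k\leqslant(3-\delta)\dim\fr p$ & exist for all but finitely many $\fr g$\\ \hline
semisimple, $\dim\fr k\geqslant3\dim\fr p$ & do not exist with $\fr k\perp\fr p$\\ \hline
\end{tabular}
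\end{center}

\medskip
Here $\delta>0$ is arbitrary. The first two rows recover the known split and complex examples. They also contain $Sp(2,\R)$, the split $G_2$, and every complex simple group of rank at least two. We do not obtain a classification of all semisimple groups; in particular, $SL(2,\C)$ remains undecided.

\section{Preliminaries}

Let $\fr g$ be a real semisimple Lie algebra with Killing form $B$. Fix a Cartan involution $\theta$, with eigenspaces $\fr k$ and $\fr p$, and set
$$\ip XY:=-B(X,\theta Y).$$
Unless otherwise stated, norms, adjoints, orthogonal projections and traces of bilinear forms refer to this inner product. The projection of $X$ onto a subspace $\fr v$ is denoted by $X_{\fr v}$. A basis is \emph{adapted} if each of its vectors lies in $\fr k$ or in $\fr p$. Since $\ad(X)^*=-\ad(\theta X)$, we have
\begin{equation}\label{sym}
\ip{[Y,Z]}{X}^2=\ip{[X,Y]}{Z}^2=\ip{[X,Z]}{Y}^2,\qquad X\in\fr g,\quad Y,Z\in\fr k\cup\fr p.
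\end{equation}
An inner product on $\fr g$ is $\theta$-invariant exactly when it makes $\fr k$ and $\fr p$ orthogonal.

\smallskip
Let $\fr l$ be a $\theta$-stable subalgebra with orthonormal basis $\{v_a\}$. Then $\fr l^\perp$ is a $\theta$-stable $\fr l$-module. The \emph{Casimir operator} of $\fr l$ is the nonnegative endomorphism $C_{\fr l}$ of $\fr g$ given by
\begin{equation}\label{casimir}
\ip{C_{\fr l}X}{Y}=\sum_a\ip{[X,v_a]}{[Y,v_a]}.
\end{equation}
As $\{-\theta v_a\}$ is the $B$-dual basis of $\{v_a\}$, this is the usual Casimir operator relative to $B|_{\fr l}$. It commutes with $\theta$ and with $\ad(\fr l)$. Moreover $C_{\fr g}=\id$ and $\tr C_{\fr l}=\dim\fr l$, and the Killing form of $\fr l$ is $B_{\fr l}=B(C_{\fr l}\,\cdot,\cdot)$.

Suppose that $\fr l\subset\fr l'$ are $\theta$-stable subalgebras and that $\{f_j\}$ is an adapted orthonormal basis of $\fr q=\fr l'\cap\fr l^\perp$. Then
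\begin{equation}\label{weight}
\sum_{j,k}\ip{[X,f_j]}{f_k}^2=\ip{(C_{\fr l'}-2C_{\fr l})X}{X},\qquad X\in\fr q.
\end{equation}
Indeed, the same sum over a basis of $\fr l'$ equals $\ip{C_{\fr l'}X}{X}$. The pairs with both vectors in $\fr l$ give zero, and by \eqref{sym} the mixed pairs give $2\ip{C_{\fr l}X}{X}$. In particular $2C_{\fr l}\leqslant C_{\fr l'}$ on $\fr q$.

\smallskip
Given a $\theta$-stable subspace $\fr v$, an inner product $g$ on $\fr v$ and a $g$-orthonormal basis $\{e_i\}$, we put
\begin{equation}\label{m}
\begin{aligned}
m_g(X,Y):=&-\frac12\sum_i g([X,e_i]_{\fr v},[Y,e_i]_{\fr v})\\
&+\frac14\sum_{i,j}g([e_i,e_j]_{\fr v},X)\,g([e_i,e_j]_{\fr v},Y).
\end{aligned}
\end{equation}
For $\fr v=\fr g$, the Ricci tensor of the corresponding left-invariant metric is \cite[Corollary~7.38]{Besse}
\begin{equation}\label{ricci}
\Ric_g=m_g-\frac12B=m_g+\frac12\ip{\theta\,\cdot}{\cdot}.
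\end{equation}
If $g$ is $\theta$-invariant, then $\fr v$ has an adapted orthonormal basis $\{f_j\}$ with $g(f_j,f_k)=x_j\delta_{jk}$. For every $X\in\fr v$ such that $g(X,\cdot)=x\ip{X}{\cdot}$, equation \eqref{sym} yields
\begin{equation}\label{diag}
m_g(X,X)=\frac14\sum_{j,k}\ip{[X,f_j]}{f_k}^2\;\frac{x^2-x_j^2-x_k^2}{x_jx_k}.
\end{equation}

\smallskip
Next, let $\fr a$ be a maximal abelian subspace of $\fr p$ and let $\fr m$ be its centralizer in $\fr k$. The algebra $\fr g$ is \emph{split} if $\fr m=0$ and \emph{quasi-split} if $\fr m$ is abelian. Complex semisimple Lie algebras, viewed as real ones, are quasi-split. For restricted roots and the classification of real forms we refer to \cite[Chapter~VI]{Knapp}.

Finally, we recall two classical results.

\begin{theorem}[\cite{Milnor}]\label{milnor}
No left-invariant metric on a Lie group with Lie algebra $\fr{sl}(2,\R)$ has negative Ricci curvature.
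\end{theorem}

\begin{theorem}[\cite{Kostant}]\label{kostant}
Let $\fr s\cong\fr{sl}(2,\C)$ be a subalgebra of a complex semisimple Lie algebra of rank $\ell$. Suppose that the adjoint action of $\fr s$ has exactly $\ell$ irreducible summands. Then their dimensions are $2m_1+1,\dots,2m_\ell+1$, where $m_1,\dots,m_\ell\geqslant1$ are the exponents of the algebra.
\end{theorem}

\section{A criterion for negative Ricci curvature}

In order to argue along a chain of subalgebras, we need a version of the Ricci tensor which takes the embedding into account.

\begin{definition}
Let $\fr l\subset\fr g$ be a $\theta$-stable subalgebra and $g$ a $\theta$-invariant inner product on $\fr l$. The \emph{relative Ricci tensor} of $g$ is the bilinear form on $\fr l$
$$r_g:=m_g+\frac12\ip{(\theta+C_{\fr l}-\id)\,\cdot}{\cdot}.$$
We say that $\fr l$ is \emph{negative} if $r_g$ is negative definite for some such $g$.
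\end{definition}

The following facts are immediate from the definition.
\begin{enumerate}[(a)]
\item By \eqref{ricci}, $\fr g$ is negative if and only if it has a $\theta$-invariant inner product with $\Ric<0$.
\item An abelian subspace of $\fr p$ is negative, since $r_g=-\ip{\cdot}{\cdot}$ on it.
\item An orthogonal sum of commuting negative subalgebras is negative.
\end{enumerate}

\medskip
Now fix $\theta$-stable subalgebras $\fr l\subset\fr l'$ and set $\fr q=\fr l'\cap\fr l^\perp$. This is the tangent space of the base of the fibration $L'\to L'/L$.

An inner product $\bar g=\ip{A\,\cdot}{\cdot}$ on $\fr q$ will be called \emph{admissible} if $A$ commutes with $\theta$ and with $\ad(\fr l)$. In this case the adjoint of $\ad(U)|_{\fr q}$, $U\in\fr l$, is the same for $\bar g$ and for $\ip{\cdot}{\cdot}$. We associate to $\bar g$ the following bilinear form on $\fr q$:
\begin{equation}\label{rho}
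\rho:=m_{\bar g}+\frac12\ip{(\theta+C_{\fr l'}-\id)\,\cdot}{\cdot}.
\end{equation}

Let $g$ be a $\theta$-invariant inner product on $\fr l$ and $\{u_a\}$ an adapted $g$-orthonormal basis. The operators $\pi_a:=\ad(u_a)|_{\fr q}$ satisfy $\pi_a^*=\pm\pi_a$ and $\theta\pi_a\theta=\pm\pi_a$. Hence the formula
$$\Delta E:=\sum_a[\pi_a^*,[\pi_a,E]]$$
defines an endomorphism of the space $\mathcal S$ of $\bar g$-symmetric operators on $\fr q$ commuting with $\theta$. For $E\in\mathcal S$ and small $\ep>0$ we consider the $\theta$-invariant inner product
\begin{equation}\label{family}
g_\ep:=\ep g\oplus\bar g\big((\id+\ep E)\,\cdot,\cdot\big)\qquad\text{on }\ \fr l'=\fr l\oplus\fr q.
\end{equation}

\begin{proposition}\label{limit}
As $\ep\to0$, the forms $r_{g_\ep}$ converge to the orthogonal sum
$$r_g\oplus\Big(\rho+\frac12\,\bar g(\Delta E\,\cdot,\cdot)\Big).$$
\end{proposition}

\begin{proof}
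Set $F=\id+\ep E$. We evaluate \eqref{m} on the $g_\ep$-orthonormal basis formed by the vectors $\ep^{-1/2}u_a$ and by a basis $\{e_i\}$ of $\fr q$. The latter is chosen so as to converge to a $\bar g$-orthonormal basis.

Let $U\in\fr l$ and $Y\in\fr l'$, and consider $m_{g_\ep}(U,Y)$. The terms involving only the $u_a$ add up to $m_g(U,Y_{\fr l})$. In the second sum of \eqref{m}, the pairs $(u_a,e_i)$ give zero because $[\fr l,\fr q]\subset\fr q$, while the pairs $(e_i,e_j)$ give $O(\ep)$. The remaining terms are
$$-\frac12\sum_i\bar g\big(F[U,e_i],[Y,e_i]_{\fr q}\big).$$
They converge to $-\frac12$ times the trace of the endomorphism $Z\mapsto\ad(U)^*[Y,Z]_{\fr q}$ of $\fr q$. By \eqref{casimir}, this trace is $\ip{(C_{\fr l'}-C_{\fr l})U}{Y}$. Therefore
$$\lim_{\ep\to0}r_{g_\ep}(U,Y)=m_g(U,Y_{\fr l})+\frac12\ip{(\theta+C_{\fr l}-\id)U}{Y}=r_g(U,Y_{\fr l}).$$

Now let $X\in\fr q$. The terms of $m_{g_\ep}(X,X)$ involving only the $e_i$ converge to $m_{\bar g}(X,X)$, since the $\fr l$-components of the brackets are weighted by $\ep$. The pairs $(u_a,u_b)$ give zero. The other terms containing $u_a$ are
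\begin{align*}
&\frac1{2\ep}\Big(\sum_i\bar g(\pi_ae_i,FX)^2-\bar g(F\pi_aX,\pi_aX)\Big)\\
&\qquad=\frac1{2\ep}\Big(\bar g(F^{-1}\pi_aFX,\pi_aFX)-\bar g(F\pi_aX,\pi_aX)\Big),
\end{align*}
where we used $\pi_a^*=\pm\pi_a$. Expanding in $\ep$, we see that this expression converges to
$$\bar g([\pi_a,E]X,\pi_aX)=\frac12\,\bar g\big([\pi_a^*,[\pi_a,E]]X,X\big).$$
The last equality holds because the $\bar g$-adjoint of $\pi_a^*[\pi_a,E]$ is $-[\pi_a,E]\pi_a^*$. Summing over $a$ we obtain the assertion.
\end{proof}

By a \emph{block} of $\fr q$ we shall mean a minimal nonzero $\theta$-stable $\fr l$-submodule.

\begin{theorem}\label{criterion}
Assume that $\fr l$ is negative. Suppose that, for some admissible inner product $\bar g$, the restriction of $\rho$ to every block of $\fr q$ has negative trace. Then $\fr l'$ is negative.
\end{theorem}

\begin{proof}
Choose $g$ with $r_g<0$ and write $\rho=\bar g(P\,\cdot,\cdot)$. Since $\rho$ is $\theta$-invariant, $P\in\mathcal S$.

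With respect to the inner product $\tr(EE')$ on $\mathcal S$, the operator $\Delta$ is symmetric, and $\tr(E\,\Delta E)$ is the sum of the squared $\bar g$-norms of the operators $[\pi_a,E]$. Thus $\ker\Delta$ consists of the elements of $\mathcal S$ commuting with $\ad(\fr l)$, and the image of $\Delta$ is its orthogonal complement. Let $P_0$ be the orthogonal projection of $P$ onto $\ker\Delta$. We can then find $E\in\mathcal S$ such that
$$P+\frac12\Delta E=P_0.$$

We claim that $P_0$ is negative definite. An eigenspace of $P_0$, with eigenvalue $t$, is a $\theta$-stable submodule, so it contains a block $W$. The $\bar g$-orthogonal projection $\Pi$ onto $W$ belongs to $\ker\Delta$, whence
$$t\dim W=\tr(P_0\Pi)=\tr(P\Pi).$$
The right-hand side is the trace of $\rho|_W$ with respect to $\bar g$. Now $Z\mapsto(AZ)_W$ is a symmetric endomorphism of $W$ commuting with $\theta$ and $\ad(\fr l)$, so it is scalar by minimality. Hence $\bar g$ is a positive multiple of $\ip{\cdot}{\cdot}$ on $W$, and the hypothesis gives $t<0$.

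By Proposition~\ref{limit}, the forms $r_{g_\ep}$ converge to a negative definite form. So they are negative definite for small $\ep$.
\end{proof}

\begin{corollary}\label{trace}
Assume that $\fr l$ is negative and that every block $W$ of $\fr q$ satisfies
$$\tr_W\Big(\theta+C_{\fr l}+\frac12C_{\fr l'}\Big)<\dim W.$$
Then $\fr l'$ is negative. In particular, $\fr g$ has a $\theta$-invariant inner product with $\Ric<0$ as soon as it contains a negative subalgebra $\fr l$ such that
\begin{equation}\label{test}
\tr_W(\theta+C_{\fr l})<\frac12\dim W\qquad\text{for every block }W\subset\fr l^\perp.
\end{equation}
\end{corollary}

\begin{proof}
Take $\bar g=\ip{\cdot}{\cdot}$. By \eqref{diag} and \eqref{weight} we have $m_{\bar g}=-\frac14\ip{(C_{\fr l'}-2C_{\fr l})\,\cdot}{\cdot}$. Hence
$$\rho=\frac12\Big\langle\Big(\theta+C_{\fr l}+\frac12C_{\fr l'}-\id\Big)\cdot,\cdot\Big\rangle,$$
and Theorem~\ref{criterion} applies.
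\end{proof}

\section{Split and quasi-split groups}

We begin by showing that the obstruction of Theorem~\ref{milnor} disappears when $\fr{sl}(2,\R)$ acts nontrivially on its complement. Here the fibration is $SL(2,\R)\to SL(2,\R)/SO(1,1)$, which corresponds to the three-dimensional case of \cite{LL}.

\begin{proposition}\label{sl2}
A $\theta$-stable subalgebra $\fr s\cong\fr{sl}(2,\R)$ which is not an ideal of $\fr g$ is negative.
\end{proposition}

\begin{proof}
The operator $C_{\fr s}$ acts on $\fr s$ as a scalar $c$. By \eqref{casimir}, $(1-c)|U|^2$ is the squared norm of $\ad(U)|_{\fr s^\perp}$ for $U\in\fr s$. Since $\fr s$ is not an ideal, $c<1$.

Choose $0\neq H\in\fr s\cap\fr p$. The line $\fr l=\R H$ is negative. Its complement $\fr q$ in $\fr s$ is the sum of two eigenlines of $\ad(H)$, which are interchanged by $\theta$. Thus $\fr q$ is the only block and $\tr_{\fr q}\theta=0$. By \eqref{weight} we have $C_{\fr l}+\frac12C_{\fr s}\leqslant c<1$ on $\fr q$, and we conclude by Corollary~\ref{trace}.
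\end{proof}

\begin{theorem}\label{quasisplit}
Let $G$ be a connected semisimple Lie group with Lie algebra $\fr g$.

\smallskip
a) If $\fr g$ is split, then $G$ admits a left-invariant metric with $\Ric<0$ if and only if $\fr g\not\cong\fr{sl}(2,\R)$.

\smallskip
b) If $\fr g$ is quasi-split and $\dim\fr g>20$, then $G$ admits such a metric.

\smallskip
c) If $\fr g$ is quasi-split and simple of real rank at least two, then $G$ admits such a metric.

\smallskip\noindent
In all cases the metric can be chosen with $\fr k\perp\fr p$.
\end{theorem}

\begin{proof}
In view of Theorem~\ref{milnor}, we may assume that $\fr g$ is quasi-split and not isomorphic to $\fr{sl}(2,\R)$.

\smallskip
We first recall the construction of a $\theta$-stable principal subalgebra. Let $\Lambda$ be a system of simple restricted roots, and let $H_\alpha\in\fr a$ be the vector dual to $\alpha$. Define $H\in\fr a$ by $\alpha(H)=2$ for all $\alpha\in\Lambda$. Being strictly dominant, $H=\sum_\alpha c_\alpha H_\alpha$ with all $c_\alpha>0$. Choose $e_\alpha\in\fr g_\alpha$ with $|e_\alpha|^2=c_\alpha$ and put $e=\sum_\alpha e_\alpha$. We have $[e_\alpha,\theta e_\alpha]=-c_\alpha H_\alpha$, and $[e_\alpha,\theta e_\beta]=0$ for distinct simple roots. Hence $H$, $e$, $-\theta e$ is a standard basis of a $\theta$-stable subalgebra $\fr s\cong\fr{sl}(2,\R)$.

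The eigenvalues of $\ad(H)$ are even, and its kernel is the Cartan subalgebra $\fr m\oplus\fr a$. So the number of irreducible $\fr s$-summands of $\fr g$ equals the rank of $\fr g^\C$. By Theorem~\ref{kostant}, their dimensions are $2m_j+1$, where the $m_j\geqslant1$ are the exponents of $\fr g^\C$. In particular $\fr s$ has trivial centralizer. Since $\fr s\neq\fr g$, it is not an ideal, and it is negative by Proposition~\ref{sl2}.

\smallskip
It remains to check \eqref{test} for $\fr l=\fr s$. On a summand of dimension $2m+1$, the operator $C_{\fr s}$ is a fixed multiple of $m(m+1)$. As $\tr C_{\fr s}=3$, its value there is
$$\frac{3m(m+1)}{\Sigma},\qquad\text{where}\quad\Sigma:=\sum_jw(m_j),\quad w(m):=m(m+1)(2m+1).$$
Let $W\subset\fr s^\perp$ be a block. Since $C_{\fr s}$ commutes with $\theta$ and $\ad(\fr s)$, it is scalar on $W$. So all irreducible summands of $W$ have the same dimension $2m+1$.

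Set $W_0=W\cap(\fr m\oplus\fr a)$. The involution $\theta$ interchanges the eigenspaces of $\ad(H)$ with opposite eigenvalues. Therefore
\begin{equation}\label{zero}
\tr_W\theta=\tr_{W_0}\theta,\qquad\dim W=(2m+1)\dim W_0.
\end{equation}

a) If $\fr g$ is split, then $W_0\subset\fr a\subset\fr p$, so $\tr_W\theta<0$. Moreover $C_{\fr s}\leqslant\frac12$ on $\fr s^\perp$ by \eqref{weight}. Thus \eqref{test} holds.

\smallskip
b) In general, \eqref{zero} gives $\tr_W\theta\leqslant\dim W/(2m+1)$. Hence \eqref{test} holds provided that, for every exponent $m$,
$$\frac1{2m+1}+\frac{3m(m+1)}{\Sigma}<\frac12,$$
or equivalently
\begin{equation}\label{Sigma}
\Sigma>\frac{6\,w(m)}{2m-1}.
\end{equation}
For $m\geqslant4$ this follows from $\Sigma\geqslant w(m)$. For $m=1,2,3$ the right-hand side equals $36$, $60$, $504/5$ respectively. Since $w(m_j)\geqslant2(2m_j+1)$ for every $j$, we have
$$\Sigma\geqslant w(m)+2(\dim\fr g-2m-1).$$
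If $\dim\fr g\geqslant21$, this lower bound is at least $42$, $62$, $112$ respectively, and \eqref{Sigma} follows.

\smallskip
c) The only algebras not covered by a) and b) are the following:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
$\fr g$ & Exponents of $\fr g^\C$ & $\Sigma$\\ \hline
$\fr{su}(2,2)$ & $1,2,3$ & $120$\\ \hline
$\fr{sl}(3,\C)$ & $1,1,2,2$ & $72$\\ \hline
$\fr{sp}(2,\C)$ & $1,1,3,3$ & $180$\\ \hline
\end{tabular}
\end{center}
Each of them satisfies \eqref{Sigma}.
\end{proof}

\begin{corollary}
The groups $Sp(2,\R)$ and $SL(2,\R)\times SL(2,\R)$, the split group of type $G_2$, and all complex simple Lie groups of rank at least two admit left-invariant metrics of negative Ricci curvature.
\end{corollary}

\begin{remark}
On $\fr{sp}(2,\R)\cong\fr{so}(3,2)$ one can also verify an example by hand. Let $(\sigma_1,\dots,\sigma_5)=(1,1,1,-1,-1)$ and $E_{ij}=e_{ij}-\sigma_i\sigma_je_{ji}$, where the $e_{ij}$ are the matrix units. Declare the $E_{ij}$, $i<j$, to be orthogonal, with squared lengths $x_{ij}=x_{ji}$. Conjugations by diagonal sign matrices are isometric automorphisms, so $\Ric$ is diagonal in this basis. Formula \eqref{ricci} reads
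$$2\Ric(E_{ij},E_{ij})=\sum_{k\neq i,j}\frac{x_{ij}^2-(x_{ik}-\sigma_i\sigma_jx_{jk})^2}{x_{ik}x_{jk}}.$$
The following choice has negative Ricci curvature:
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$ij$ & $12$ & $45$ & $13,\,23$ & $14,\,25$ & $15,\,24$ & $34,\,35$\\ \hline
$x_{ij}$ & $10$ & $10$ & $10$ & $2$ & $13$ & $15$\\ \hline
$2\Ric(E_{ij},E_{ij})$ & $-\frac8{13}$ & $-\frac{137}{117}$ & $-\frac{21}{26}$ & $-\frac{7941}{650}$ & $-\frac{27}{50}$ & $-\frac{149}{156}$\\ \hline
\end{tabular}
\end{center}
\end{remark}

\section{Groups with a large maximal compact subgroup}

We now turn to arbitrary real forms. Our aim is to prove the following.

\begin{theorem}\label{threshold}
a) Let $\fr g$ be semisimple with $\dim\fr k\geqslant3\dim\fr p$. Then no inner product with $\fr k\perp\fr p$ has negative Ricci curvature.

\smallskip
b) Let $\delta>0$. Up to isomorphism, all but finitely many real simple Lie algebras with
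$$\dim\fr k\leqslant(3-\delta)\dim\fr p$$
have an inner product with $\fr k\perp\fr p$ and negative Ricci curvature.
\end{theorem}

We first need a larger supply of negative subalgebras. The device of making compact directions negative by spreading the weights of a metric is close to the one used in \cite{Will,ELW}.

\begin{proposition}\label{small}
For every noncompact real simple Lie algebra $\fr l$ there is a constant $c_0>0$ with the following property. If $\fr l$ is embedded in $\fr g$ as a $\theta$-stable subalgebra and $C_{\fr l}\leqslant c_0$ on $\fr l$, then $\fr l$ is negative.
\end{proposition}

\begin{proof}
We first work in $\fr l$ itself, with its own Killing form and a Cartan decomposition $\fr l=\fr k_{\fr l}\oplus\fr p_{\fr l}$. Choose an orthonormal basis $f_1,\dots,f_d$ of $\fr p_{\fr l}$. Let $g$ agree with the reference inner product on $\fr k_{\fr l}$, and set $g(f_j,f_k)=t^j\delta_{jk}$ and $g(\fr k_{\fr l},\fr p_{\fr l})=0$.

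For $U\in\fr k_{\fr l}$, formulas \eqref{ricci} and \eqref{diag} give
$$\Ric_g(U,U)\leqslant\frac14|U|^2+\frac14\sum_{j\neq k}\ip{[U,f_j]}{f_k}^2\;\frac{1-(t^j-t^k)^2}{t^{j+k}}.$$
All the fractions tend to $-\infty$ as $t\to+\infty$, and $\fr k_{\fr l}$ acts faithfully on $\fr p_{\fr l}$. So we can fix $t$ such that $\Ric_g$ is negative definite on $\fr k_{\fr l}$. By $\theta$-invariance, $\Ric_g(\fr k_{\fr l},\fr p_{\fr l})=0$.

Now embed $\fr l$ in $\fr g$ as in the statement. The restriction of $\theta$ is a Cartan involution of $\fr l$, and up to an automorphism it is the one used above. From $B_{\fr l}=B(C_{\fr l}\,\cdot,\cdot)$ we get, for $U\in\fr l$,
\begin{align*}
r_g(U,U)&=\Ric_g(U,U)-(B-B_{\fr l})(U_{\fr p},U_{\fr p})\\
&\leqslant\Ric_g(U,U)-(c_0^{-1}-1)B_{\fr l}(U_{\fr p},U_{\fr p}).
\end{align*}
The last form is negative definite if $c_0$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}]
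a) Let $g$ be $\theta$-invariant and let $\{f_i\}$, $x_i$ be as in \eqref{diag}, with $\fr v=\fr g$. The numbers $c_{ijk}=\ip{[f_i,f_j]}{f_k}^2$ are totally symmetric by \eqref{sym}, and $\sum_{j,k}c_{ijk}=1$. Symmetrizing \eqref{diag}, we obtain
$$\sum_im_g(f_i,f_i)=\frac1{12}\sum_{i,j,k}c_{ijk}\,\frac{S(x_i,x_j,x_k)}{x_ix_jx_k},$$
where
$$S(x,y,z)=x^3+y^3+z^3-x^2(y+z)-y^2(x+z)-z^2(x+y).$$
Schur's inequality states that $S(x,y,z)\geqslant-3xyz$ for positive $x,y,z$. Hence
$$\sum_i\Ric_g(f_i,f_i)\geqslant\frac{\dim\fr k-\dim\fr p}2-\frac{\dim\fr g}4=\frac{\dim\fr k-3\dim\fr p}4\geqslant0.$$

\medskip
b) We may assume $\delta<1$. There are finitely many exceptional algebras, and the quasi-split families are covered by Theorem~\ref{quasisplit}. So it suffices to treat, for large $N$, the algebras
$$\fr{sl}(N,\HH),\quad\fr{so}^*(2N),\quad\fr{so}(p,q),\quad\fr{sp}(p,q),\quad\fr{su}(p,q),\qquad p+q=N.$$
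We realize them as usual by $N\times N$ matrices over $\R$, $\C$ or $\HH$, taking the defining forms to be diagonal. Then $\theta X=-X^*$ and $\ip XY=\beta\operatorname{Re}\tr(XY^*)$, with $\beta\geqslant N-2$.

We shall use partitions $N=n_1+\dots+n_k$ with all $n_i$ bounded by a number $n_*$ independent of $N$. Let $\fr d$ be a $\theta$-stable subalgebra of $\fr g$ consisting of matrices that are block diagonal for such a partition. Then
\begin{equation}\label{gamma}
C_{\fr d}\leqslant\gamma:=\frac{16\,n_*}{N-2}.
\end{equation}
To see this, let $u$ run over the standard real basis of all block diagonal matrices. In the Frobenius norm,
$$\sum_u\|[u,X]\|^2\leqslant2\sum_u\big(\|uX\|^2+\|Xu\|^2\big)\leqslant16\,n_*\|X\|^2.$$
The sum over an orthonormal basis of a subspace can only be smaller, and \eqref{gamma} follows.

In each case below, $\fr l$ will be a sum of noncompact simple algebras taken from a fixed finite list, possibly together with a center contained in $\fr p$. By \eqref{gamma} and Proposition~\ref{small}, $\fr l$ is negative for large $N$. Since $\gamma\to0$, condition \eqref{test} holds for large $N$ once we find $\tau<\frac12$, independent of $N$, such that
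\begin{equation}\label{tau}
\tr_W\theta\leqslant\tau\dim W\qquad\text{for every block }W\subset\fr l^\perp.
\end{equation}

\smallskip
For $\fr g=\fr{sl}(N,\HH)$, take $n_i\in\{2,3\}$ and let $\fr l$ consist of all block diagonal elements. Its center lies in $\fr p$ and has only nonzero weights on $\fr l^\perp$. As $\theta$ interchanges opposite weights, $\tr_W\theta=0$ for every block $W$.

\smallskip
For $\fr g=\fr{so}^*(2N)$, take $n_i\in\{3,4\}$ and $\fr l=\bigoplus_i\fr{so}^*(2n_i)$. Then $\fr l^\perp=\bigoplus_{i<j}W_{ij}$, where $W_{ij}$ consists of the elements supported in the positions $(i,j)$ and $(j,i)$ of the partition. The complexification of $W_{ij}$ is the tensor product of two standard modules. So the $W_{ij}$ are absolutely irreducible and pairwise inequivalent, and they are exactly the blocks. Since $\fr k=\fr u(N)$, we have $\dim(W_{ij}\cap\fr k)=2n_in_j=\frac12\dim W_{ij}$. Again the traces of $\theta$ vanish.

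\smallskip
For the last three families,
$$\frac{\dim\fr k-\dim\fr p}{\dim\fr g}=\Big(\frac{p-q}N\Big)^2+O\Big(\frac1N\Big).$$
By hypothesis the left-hand side is at most $(2-\delta)/(4-\delta)<\frac12$. Hence there is $s\in(0,1/\sqrt2)$, depending only on $\delta$, such that $|p-q|\leqslant sN$ for large $N$. Fix an integer $n\geqslant7$ with
$$\tau:=\Big(\frac{sn+2}{n-2}\Big)^2+\frac1{n-2}<\frac12,$$
and let $k=\lfloor N/n\rfloor$. Write $p=\sum_{i=1}^ka_i$ and $q=\sum_{i=1}^kb_i$, with integers satisfying $|a_i-p/k|<1$ and $|b_i-q/k|<1$. Putting $n_i=a_i+b_i$ and $s_i=(a_i-b_i)/n_i$, we have
$$n-2\leqslant n_i\leqslant2n+2,\qquad|s_i|\leqslant\frac{sn+2}{n-2}.$$
In particular $a_i,b_i\geqslant1$ and $n_i\geqslant5$. We split the defining form into summands of signatures $(a_i,b_i)$.

For $\fr{so}(p,q)$ take $\fr l=\bigoplus_i\fr{so}(a_i,b_i)$, and for $\fr{sp}(p,q)$ take $\fr l=\bigoplus_i\fr{sp}(a_i,b_i)$. As before, the blocks are the spaces $W_{ij}$. Now $\theta$ is the conjugation by the diagonal matrix of the form, so $\tr_{W_{ij}}\theta=s_is_j\dim W_{ij}$. This proves \eqref{tau}.

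\smallskip
Finally, let $\fr g=\fr{su}(p,q)$ and $\fr l=\bigoplus_i\fr{so}(a_i,b_i)$. Here $\fr l$ has a compact centralizer, so we apply Theorem~\ref{criterion} with a different metric on the base. We have
$$\fr l^\perp=\fr t\oplus\fr q_0\oplus\fr q_1.$$
The space $\fr t\subset\fr k$ consists of the imaginary matrices which are scalar on each summand of the form. The spaces $\fr q_0$ and $\fr q_1$ consist of the real and of the imaginary matrices in $(\fr l\oplus\fr t)^\perp$.

As an $\fr l$-module, $\fr q_0\oplus\fr q_1$ is the sum of two copies of each real module $W_{ij}$, and of the modules $S_i$ of traceless self-adjoint operators on $\R^{a_i,b_i}$. On both copies of $W_{ij}$ the involution $\theta$ acts in the same way. Moreover
$$\frac{\tr_{S_i}\theta}{\dim S_i}=\frac{(a_i-b_i)^2+n_i-2}{n_i^2+n_i-2}\leqslant s_i^2+\frac1{n_i}\leqslant\tau.$$
Thus every block either lies in $\fr t$, or lies in $\fr q_0\oplus\fr q_1$ and satisfies the inequality in \eqref{tau}.

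Fix $t>0$ so small that $y:=1+2t$ satisfies $y^2<2-2\tau$. Let $A$ be equal to $t$ on $\fr t$, to $1$ on $\fr q_0$ and to $y$ on $\fr q_1$. The inner product $\bar g=\ip{A\,\cdot}{\cdot}$ is admissible. We compute $\rho$ from \eqref{diag} and \eqref{rho}, with $\fr l'=\fr g$.

If $X\in\fr t$ is a unit vector, then $\ad(X)$ vanishes on $\fr l\oplus\fr t$ and interchanges $\fr q_0$ and $\fr q_1$. Hence
$$\rho(X,X)=\frac12+\frac{t^2-1-y^2}{4y}=-\frac{3t^2}{4y}<0.$$

Next let $X$ be a unit vector in $\fr q_0$ or in $\fr q_1$. Apply \eqref{weight} and \eqref{gamma} to the subalgebra $\fr l\oplus\fr t$. In \eqref{diag}, the pairs $f_j,f_k\in\fr q_0\oplus\fr q_1$ have total weight at least $1-2\gamma$, and for them the fraction is at most $y^2-2<0$. The pairs containing a vector of $\fr t$ have total weight at most $2\gamma$. Their weight vanishes if both vectors lie in $\fr t$, and otherwise the fraction is at most $y^2/t$. Therefore
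$$\rho(X,X)\leqslant\frac12\ip{\theta X}{X}+\frac{(y^2-2)(1-2\gamma)}4+\frac{\gamma y^2}{2t}.$$
Complex conjugation is an automorphism preserving all the data, so $\rho(\fr q_0,\fr q_1)=0$. The estimate is thus valid for every unit vector of $\fr q_0\oplus\fr q_1$. On a block $W\subset\fr q_0\oplus\fr q_1$ we obtain
$$\frac{\tr_W\rho}{\dim W}\leqslant\frac\tau2+\frac{(y^2-2)(1-2\gamma)}4+\frac{\gamma y^2}{2t}.$$
As $N\to\infty$, the right-hand side tends to $(y^2-2+2\tau)/4<0$. Theorem~\ref{criterion} completes the proof.
\end{proof}

\begin{remark}
For $SO(p,q)$, $SU(p,q)$ and $Sp(p,q)$ with $p\geqslant q$ and $p+q\to\infty$, Theorem~\ref{threshold} locates the transition, for metrics with $\fr k\perp\fr p$, at the ratio $p/q=3+2\sqrt2$. Part a) applies, for instance, to $SO(n,1)$ for $n\geqslant7$, and to $SU(n,1)$ and $Sp(n,1)$ for $n\geqslant6$. It gives no information on metrics for which no Cartan decomposition is orthogonal.
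\end{remark}

\begin{remark}
The quasi-split simple Lie algebras of real rank one are $\fr{sl}(2,\R)$, $\fr{sl}(2,\C)$ and $\fr{su}(2,1)$. Hence the last two are the only quasi-split simple algebras for which the problem remains open. For both of them the principal subalgebra violates \eqref{test}.
\end{remark}

\end{document}
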